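\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Normal lattice $3$-polytopes have unimodular covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope that is a union of unimodular simplices is normal. Bruns and Gubeladze showed in 1999 that the converse fails in dimension five, which left dimensions three and four open.

We prove the converse in dimension three. The tetrahedra of the cover can even be given signs that add up to one at almost every point, and normality turns out to be equivalent to a condition on the subpolytopes with four and five lattice points. It follows that every smooth $3$-polytope has a unimodular cover.

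More generally, we prove Seb\H{o}'s conjecture on unimodular Hilbert covers, and hence the integer Carath\'eodory property, for the four-dimensional cone over every lattice $3$-polytope, normal or not. The proofs use no computer calculations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{lattice $d$-polytope} we mean a $d$-dimensional polytope $P\subset\R^d$ with vertices in $\Z^d$. Its \emph{size} is the cardinality of $P\cap\Z^d$. Volumes are normalized so that the smallest lattice $d$-simplices, which are called \emph{unimodular}, have volume one. A lattice simplex is \emph{empty} if its vertices are its only lattice points.

We say that $P$ is \emph{normal} if, for every $n\ge1$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$. (This is also known as the \emph{integer decomposition property}.) A \emph{unimodular cover} of $P$ is a family of unimodular simplices with union $P$. A \emph{signed unimodular cover} consists of unimodular simplices $S_1,\dots,S_m\subset P$ and signs $\varepsilon_i=\pm1$ such that the indicator functions satisfy
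\[
\mathbf 1_P=\varepsilon_1\mathbf 1_{S_1}+\dots+\varepsilon_m\mathbf 1_{S_m}
\]
outside a finite union of hyperplanes. Reducing it modulo two gives a \emph{binary cover} in the sense of Firla and Ziegler~\cite{FZ}. We have
\[
\text{unimodular triangulation}\Rightarrow\text{signed cover}\Rightarrow\text{cover}\Rightarrow\text{normal}.
\]

The same notions make sense for a pointed rational cone $C$. Its \emph{Hilbert basis} is the set of nonzero lattice points of $C$ that are not a sum of two such points. A cone is \emph{unimodular} if it is generated by a lattice basis. A unimodular triangulation, cover or signed cover of $C$ is called \emph{Hilbert} if all of these bases are taken from the Hilbert basis of $C$.

\medskip

Every lattice polygon has a unimodular triangulation. Seb\H{o} extended this to all cones of dimension three:

\begin{theorem}[Seb\H{o}~\cite{Sebo}]
Every pointed rational cone of dimension at most three has a unimodular Hilbert triangulation.
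\end{theorem}

This fails for cones of dimension four~\cite{BGS}, even for cones over normal $3$-polytopes. Indeed, the second dilation of a lattice tetrahedron is always normal, but it need not have a unimodular triangulation~\cite{KS,SZ}. So, the natural questions beyond polygons are the following weaker ones, which go back to Cook, Fonlupt and Schrijver~\cite{CFS} and to Seb\H{o}, who conjectured positive answers:
\begin{itemize}
\item Does every cone have a unimodular Hilbert cover? In particular, does every normal polytope have a unimodular cover?
\item Is every lattice point of an $n$-dimensional cone a nonnegative integer combination of $n$ elements of its Hilbert basis? This is the \emph{integer Carath\'eodory property}. Seb\H{o} proved that $2n-2$ elements suffice.
\end{itemize}
Both answers are negative for the cone over a certain normal $5$-polytope \cite{BG99,BGHMW}. For polytopes of dimensions three and four, and for cones of dimensions four and five, the questions have remained open in spite of extensive computer searches; see \cite{Bruns,Gub} and \cite[Section 2.D]{BGbook}.

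\medskip

Here we settle them for polytopes of dimension three. Our starting point is the work of Blanco and Santos \cite{BS5,BS6}, who study a lattice $3$-polytope through its subpolytopes of sizes four and five. One of the families in their list for size five turns out to govern normality in every size.

\begin{theorem}\label{thm:main}
The following are equivalent for a lattice $3$-polytope $P$.
\begin{enumerate}
\item $P$ is normal.
\item For every $n\ge1$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$, at most four of which are distinct.
\item $P$ has a unimodular cover.
\item $P$ has a signed unimodular cover.
\item For every empty tetrahedron $T\subset P$ of volume $q\ge2$ there are a lattice point $c\in P$, an integer $0<a<q$ and an ordering $t_1,\dots,t_4$ of the vertices of $T$ such that
\[
q\,c+t_4=a\,t_1+(q-a)\,t_2+t_3 .
\]
\end{enumerate}
\end{theorem}

In the terminology of \cite{BS6}, condition (5) asks that $T$ extend inside $P$ to a polytope of size five and signature $(3,2)$, with volume vector $(-q,a,q-a,1,-1)$.

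When $P$ is not normal, the cone $C(P)\subset\R^4$ generated by $P\times\{1\}$ has Hilbert basis elements outside $P\times\{1\}$. Seb\H{o}'s conjecture holds for these cones too.

\begin{theorem}\label{thm:cones}
For every lattice $3$-polytope $P$, the cone $C(P)$ has a signed unimodular Hilbert cover. In particular, it has a unimodular Hilbert cover and the integer Carath\'eodory property.
\end{theorem}

The cones $C(P)$ are those that define four-dimensional Gorenstein toric singularities. Corollary~\ref{coro:bottom} extends the result to a larger class, but we do not prove Seb\H{o}'s conjecture for all cones of dimension four. Table~\ref{table:status} shows the resulting picture for polytopes.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Dim.} & \textbf{Triangulation} & \textbf{Cover} & \textbf{Carath\'eodory} & \textbf{Where?}\\
\hline\hline
$\le2$ & yes & yes & yes & classical\\
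\hline
$3$ & no & \textbf{yes} & \textbf{yes} & \cite{KS}, Theorem~\ref{thm:main}\\
\hline
$4$ & no & open & open & \\
\hline
$\ge5$ & no & no & no & \cite{BG99,BGHMW}\\
\hline
\end{tabular}
\medskip
\caption{Does every normal polytope have a unimodular triangulation, a unimodular cover, or the integer Carath\'eodory property?}
\label{table:status}
\end{table}

A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis. Oda's conjecture that smooth polytopes are normal was recently proved in dimension three. See Curtis and Liu \cite[Theorem 1]{CL}, who shorten a first proof found by AI and communicated to them by Micha{\l}ek. Together with Theorem~\ref{thm:main} this gives:

\begin{corollary}\label{coro:smooth}
Every smooth lattice $3$-polytope has a unimodular cover.
\end{corollary}

The closest earlier results are the following.
\begin{itemize}
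\item Unimodular covers were known for the dilations $nP$, $n\ge2$, of lattice $3$-polytopes \cite{KS,SZ}. Section~\ref{sec:boxcone} uses the same chain of lattice points in $2T$ as those papers do.
\item Codenotti and Santos~\cite{CS} covered three-dimensional parallelepipeds, certain Cayley sums of polygons, and smooth $3$-polytopes that are centrally symmetric or prismatoids. The points $c$ of condition (5), and the induction on volume that they allow, come from their paper, where this is also proposed as a route to Corollary~\ref{coro:smooth}. They obtain $c$ from the special shape of their polytopes. The main new step here, Lemma~\ref{lemma:separation}, shows that normality alone produces it.
\item Gubeladze~\cite{Gub} proved that the unimodular tetrahedra in a lattice $3$-polytope cover a neighborhood of its boundary exactly when the polytope is very ample, a property weaker than normality. He also covered the convex hulls of the lattice points in ellipsoids of $\R^3$.
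\item Kuhlmann~\cite{Kuh} proved the integer Carath\'eodory property for simplicial cones of small determinant.
\end{itemize}

\section{Preliminaries}

\subsection{Cones and signed sums}

We write $(x,y,z,w)$ for the coordinates of $\R^4$, call $w$ the \emph{degree}, and identify $\R^3$ with the hyperplane of degree one. Thus, the lattice points of degree $n$ in $C(P)$ correspond to the lattice points of $nP$.

By a \emph{simplicial cone} $\sigma=\cone(v_1,\dots,v_4)$ we mean a cone given together with four linearly independent generators $v_i\in\Z^4$ of positive degree. Its \emph{volume} is $\vol(\sigma)=|\det(v_1,\dots,v_4)|$. For a lattice tetrahedron $T$ we have $\vol(C(T))=\vol(T)$.

We denote by $[C]$ the indicator function of a cone $C$, considered modulo functions supported on a finite union of linear hyperplanes. A signed unimodular cover of $C$ is then an expression of $[C]$ as an integer combination of the classes of unimodular cones contained in $C$.

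\begin{remark}\label{rem:cover}
The cones in a signed cover of a four-dimensional cone $C$ do cover $C$, because their union is closed and contains a dense subset of $C$. Hence, each lattice point of $C$ is a nonnegative integer combination of the four generators of one of them.
\end{remark}

The next identity compares the two triangulations of a circuit. It is standard, and it underlies the reduction algorithms of Ash and Rudolph~\cite{AR} and of Barvinok~\cite{Bar}. We refer to it as \emph{inserting $c$ into $\sigma$}.

\begin{lemma}\label{lemma:insert}
Let $\sigma=\cone(v_1,\dots,v_4)$ be a simplicial cone and let $c=\sum\gamma_iv_i$ be a lattice point of positive degree. For $\gamma_i\ne0$, let $\sigma_i$ be obtained from $\sigma$ by replacing $v_i$ with $c$. Then $\vol(\sigma_i)=|\gamma_i|\vol(\sigma)$, and
\[
[\sigma]+\sum_{\gamma_i<0}[\sigma_i]=\sum_{\gamma_i>0}[\sigma_i].
\]
\end{lemma}

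\begin{proof}
The volume formula is multilinearity of the determinant. Some $\gamma_i$ is positive, since all degrees are positive. Take $v=\sum\xi_iv_i$ such that the numbers $\xi_i/\gamma_i$, for $\gamma_i\neq0$, are nonzero and distinct. This excludes finitely many hyperplanes. Let
\[
I=\{s\ge0: v-sc\in\sigma\}.
\]
Then $v\in\sigma$ if and only if $0\in I$, and $v\in\sigma_i$ if and only if $\xi_i/\gamma_i\in I$.

If $I$ is empty, both sides vanish at $v$. Otherwise $I$ is a closed interval. Its left end is the largest among $0$ and the $\xi_i/\gamma_i$ with $\gamma_i<0$. Its right end is the smallest $\xi_i/\gamma_i$ with $\gamma_i>0$. So both sides equal one at $v$.
\end{proof}

\subsection{Empty tetrahedra and their box points}

The only classification result that we need is the following; see also \cite[Section 2.3]{BS6}.

\begin{theorem}[White~\cite{White}]
Every empty lattice tetrahedron of volume $q\ge2$ is mapped by an affine automorphism of $\Z^3$ to the tetrahedron $T(p,q)$ with vertices
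\[
t_1=(0,0,0),\quad t_2=(1,0,0),\quad t_3=(0,0,1),\quad t_4=(p,q,1),
\]
for some $p$ with $1\le p\le q-1$ and $\gcd(p,q)=1$.
\end{theorem}

\begin{remark}\label{rem:symmetry}
The edges $t_1t_2$ and $t_3t_4$ play the same role. Indeed, let $1\le p'\le q-1$ satisfy $pp'\equiv1\pmod q$. The map
\[
(x,y,z)\longmapsto\Big(p'x+\frac{1-pp'}{q}\,y,\ \ qx-py,\ \ 1-z\Big)
\]
is an affine automorphism of $\Z^3$. It sends $t_3,t_4,t_1,t_2$ to the first, second, third and fourth vertex of $T(p',q)$.
\end{remark}

Given a tetrahedron with vertices $t_1,\dots,t_4$, we write each $v\in\R^4$ as $v=\sum\lambda_i(v)\,t_i$. The functions $\lambda_i$ are linear, and in degree one they are the barycentric coordinates. For $T(p,q)$ they are
\begin{equation}\label{eq:lambda}
\lambda_1=w-z-x+\frac{py}{q},\qquad
\lambda_2=x-\frac{py}{q},\qquad
\lambda_3=z-\frac yq,\qquad
\lambda_4=\frac yq .
\end{equation}

\begin{definition}
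Let $T$ be an empty tetrahedron of volume $q\ge2$. A \emph{box point} of $T$ is a point $b\in\Z^4$ with $0<\lambda_i(b)<1$ for all $i$.
\end{definition}

By \eqref{eq:lambda}, the box points of $T(p,q)$ are
\begin{equation}\label{eq:box}
b_j=\big(\lceil pj/q\rceil,\ j,\ 1,\ 2\big),\qquad j=1,\dots,q-1.
\end{equation}
They have degree two. They are exactly the lattice points in the relative interior of the parallelogram
\[
\Pi=\conv\{t_1+t_3,\ t_1+t_4,\ t_2+t_3,\ t_2+t_4\}\subset\{z=1,\ w=2\}.
\]

\subsection{Corner points}

\begin{definition}
Let $T$ be an empty tetrahedron of volume $q\ge2$. A \emph{corner point} of $T$ is a point of $\Z^3$ whose barycentric coordinates are, in some order,
\[
\frac aq,\quad\frac{q-a}q,\quad\frac1q,\quad-\frac1q
\]
for an integer $0<a<q$. If $K\subset\R^3$ is a convex set that contains $T$ but no corner point of $T$, we say that $T$ is \emph{bare} in $K$.
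\end{definition}

Thus, bare tetrahedra are by definition empty and not unimodular, and condition (5) of Theorem~\ref{thm:main} says that no tetrahedron is bare in $P$.

By \eqref{eq:lambda}, the points
\begin{equation}\label{eq:corners}
c=(1,1,0)\qquad\text{and}\qquad c'=(0,-1,0)
\end{equation}
are corner points of $T(p,q)$. Their barycentric coordinates are $\frac1q(p,q-p,-1,1)$ and $\frac1q(q-p,p,1,-1)$. They appear in \cite[Section 2]{CS} as lattice points in the corners of the parallelepiped circumscribed to $T(p,q)$, which explains the name.

\section{Overview of the covering scheme}

We start from any triangulation of $P$ into lattice tetrahedra. For a lattice tetrahedron $T\subset P$ that is not unimodular there are two possibilities.

\begin{itemize}
\item $T$ is not empty, or it is empty and has a corner point in $P$ (Case A, Section~\ref{sec:A}). Inserting one lattice point of $P$ expresses $T$ through tetrahedra of smaller volume, and we continue with those.
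\medskip

\item $T$ is bare in $P$ (Case B, Section~\ref{sec:B}). We show in Section~\ref{sec:separation} that all lattice points of $P$, however far from $T$, are then confined to four cones, one at each vertex of $T$. This forces every box point of $T$ into the Hilbert basis of $C(P)$. In Section~\ref{sec:boxcone} we check that the vertices and box points of $T$ suffice for a signed unimodular cover of $C(T)$.
\end{itemize}

If $P$ is normal then the Hilbert basis of $C(P)$ has no element of degree two, so Case B does not occur. Section~\ref{sec:proofs} puts the two cases together.

\section{Case A: Tetrahedra with a fifth lattice point or a corner point}\label{sec:A}

Let $K\subset\R^3$ be convex, and let $T\subset K$ be a lattice tetrahedron that is neither unimodular nor bare in $K$. Choose a lattice point $c\in K$ as follows.
\begin{itemize}
\item If $T$ is not empty, $c$ is a lattice point of $T$ other than a vertex.
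\item If $T$ is empty, $c$ is a corner point of $T$.
\end{itemize}
In both cases $|\lambda_i(c)|<1$ for all $i$. By Lemma~\ref{lemma:insert}, $[C(T)]$ is an integer combination of classes $[C(T')]$, where each $T'$ is a lattice tetrahedron of smaller volume contained in $\conv(T\cup\{c\})\subset K$.

Induction on the volume gives the following signed form of the argument in~\cite{CS}.

\begin{theorem}\label{thm:descent}
Let $K\subset\R^3$ be convex and let $T\subset K$ be a lattice tetrahedron. Then $[C(T)]$ is an integer combination of classes $[C(T')]$, where each $T'\subset K$ is a lattice tetrahedron that is unimodular or bare in $K$. \qed
\end{theorem}

\section{Case B: Bare tetrahedra}\label{sec:B}

\subsection{The lattice points around a bare tetrahedron}\label{sec:separation}

\begin{lemma}\label{lemma:separation}
Let $T$ be bare in a convex set $K\subset\R^3$, and let $u\in K\cap\Z^3$. Then there is an index $i\in\{1,2,3,4\}$ such that
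\[
\lambda_i(u)+\lambda_j(u)\ge1\qquad\text{for all } j\ne i.
\]
\end{lemma}

\begin{proof}
The statement is invariant under affine automorphisms of $\Z^3$ and under relabeling the vertices, so we take $T=T(p,q)$. The third coordinate of $u$ is an integer, and the map of Remark~\ref{rem:symmetry} exchanges the half-spaces $z\le0$ and $z\ge1$. Hence we may assume that
\[
u=(x,y,-h),\qquad h\ge0 .
\]
Put $r=x-y$, and consider the four integers
\[
\alpha=x-1+h(p-1),\qquad \beta=h(q-p)-r,\qquad \alpha'=r-1-h,\qquad \beta'=-x .
\]
We have $1+\alpha+\beta+h=y+hq$ and $1+\alpha'+\beta'+h=-y$. Comparing coordinates, the corner points $c$ and $c'$ of \eqref{eq:corners} satisfy
\begin{align*}
(1+\alpha+\beta+h)\,c&=u+\alpha\,t_1+\beta\,t_2+h\,t_4,\\
(1+\alpha'+\beta'+h)\,c'&=u+\alpha'\,t_1+\beta'\,t_2+h\,t_3.
\end{align*}
If $\alpha,\beta\ge0$, the first equation would put $c$ in $\conv(T\cup\{u\})\subset K$. If $\alpha',\beta'\ge0$, the second would put $c'$ in $K$. Since $T$ is bare, each of these two pairs contains an integer that is at most $-1$. That is,
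\begin{gather}
x\le-h(p-1)\quad\text{or}\quad r\ge1+h(q-p),\label{eq:first}\\
r\le h\quad\text{or}\quad x\ge1.\label{eq:second}
\end{gather}

Write $\lambda_i$ for $\lambda_i(u)$. Substituting $y=x-r$, $z=-h$ and $w=1$ in \eqref{eq:lambda} gives
\begin{align*}
\lambda_1+\lambda_2&=1+h\ \ge\ 1,\\
\lambda_2+\lambda_3&=\frac{(q-p-1)\,x+(p+1)\,r}{q}-h,\\
\lambda_2+\lambda_4&=\frac{(q-p+1)\,x+(p-1)\,r}{q}.
\end{align*}
All coefficients of $x$ and $r$ here are nonnegative, because $1\le p\le q-1$. We treat the two alternatives of \eqref{eq:first} separately.

\begin{itemize}
\item Suppose $x\le-h(p-1)$. Then $x\le0$, so \eqref{eq:second} gives $r\le h$. Therefore
\[
\lambda_2+\lambda_3\le\frac{(p+1)h}{q}-h\le0,
\qquad
\lambda_2+\lambda_4\le\frac{x+(p-1)h}{q}\le0 .
\]
Since the $\lambda_j$ add up to one, $\lambda_1+\lambda_4\ge1$ and $\lambda_1+\lambda_3\ge1$. The statement holds with $i=1$.
\medskip

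\item Suppose $r\ge1+h(q-p)$. Then $r>h$, so \eqref{eq:second} gives $x\ge1$. As $x,r\ge1$, we have $\lambda_2+\lambda_4\ge1$. Moreover,
\[
\lambda_2+\lambda_3\ge1+\frac{h(p+1)(q-p)}{q}-h=1+\frac{hp\,(q-p-1)}{q}\ge1 .
\]
The statement holds with $i=2$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:bare}
If $T$ is bare in a convex set $K\subset\R^3$, then no box point of $T$ is a sum of two lattice points of $K$.
\end{theorem}

\begin{proof}
Suppose that $b=u+v$ is a box point, with $u,v\in K\cap\Z^3$. Lemma~\ref{lemma:separation} provides one index for $u$ and one for $v$, possibly the same. Let $\{i,j\}$ be a two-element subset of $\{1,2,3,4\}$ that contains both. Then $\lambda_i+\lambda_j$ is at least one at $u$ and at $v$, so
\[
\lambda_i(b)+\lambda_j(b)\ge2 .
\]
This is impossible, since $\lambda_i(b)<1$ and $\lambda_j(b)<1$.
\end{proof}

\subsection{The cone over an empty tetrahedron}\label{sec:boxcone}

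Let $T=T(p,q)$, with $q\ge2$. Call a simplicial cone \emph{good} if its class is an integer combination of classes of unimodular cones whose generators are vertices or box points of $T$. We show in four steps that $C(T)$ is good. Below, $b,b',b''$ denote box points, and areas in $\Pi$ are normalized to the lattice of the plane $\{z=1,\ w=2\}$.

\subsubsection{One vertex and three box points}\label{step1}
Let $\sigma=\cone(t_i,b,b',b'')$ be simplicial. The last two coordinates of $t_i$ are $(0,1)$ or $(1,1)$, and each of these forms a basis of $\Z^2$ with $(1,2)$. Hence $\vol(\sigma)$ equals the area of the triangle $bb'b''$.

This triangle lies in the relative interior of $\Pi$, so all its lattice points are box points. Joining $t_i$ to a unimodular triangulation of it shows that $\sigma$ is good.

\subsubsection{One vertex from each of the edges $t_1t_2$ and $t_3t_4$}\label{step2}
Let $\sigma=\cone(t_i,t_j,b,b')$ be simplicial, with $i\in\{1,2\}$ and $j\in\{3,4\}$. We show that $\sigma$ is good by induction on its volume, the case of volume one being trivial.

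Replacing $t_j$ with $t_i+t_j$ does not change the determinant. So, as in \ref{step1}, $\vol(\sigma)$ equals the area of the triangle
\[
\Delta=\conv\{t_i+t_j,\ b,\ b'\}\subset\Pi .
\]
If this area exceeds one, then $\Delta$ contains a lattice point $b''$ that is not one of its vertices. Every point of $\Delta$ except $t_i+t_j$ lies in the relative interior of $\Pi$, so $b''$ is a box point. We have
\[
b''=\mu\,t_i+\mu\,t_j+\nu\,b+\nu'\,b',\qquad 0\le\mu,\nu,\nu'<1 .
\]
Insert $b''$ into $\sigma$. The cones in which it replaces $t_i$ or $t_j$ are good by \ref{step1}. Those in which it replaces $b$ or $b'$ have the same form as $\sigma$ and smaller volume. Hence $\sigma$ is good.

\subsubsection{Both vertices of the edge $t_1t_2$}\label{step3}
Extend the list \eqref{eq:box} by setting $b_0=t_3$ and $b_q=t_4$. Then $b_j$ has $(y,z)=(j,1)$ for all $0\le j\le q$. Since $t_1$ and $t_2$ form a basis of the lattice $\{y=z=0\}\cap\Z^4$, the cone
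\[
\sigma_{j,k}=\cone(t_1,t_2,b_j,b_k),\qquad 0\le j<k\le q,
\]
has volume $k-j$. We claim that it is good whenever $(j,k)\ne(0,q)$, and use induction on $k-j$.

If $k-j=1$, the cone is unimodular. If $k-j\ge2$, insert the box point $b_{j+1}$. Replacing $b_j$ or $b_k$ gives $\sigma_{j+1,k}$ and $\sigma_{j,j+1}$, which are good by induction. Any other term is of the form $\cone(t_i,b_j,b_{j+1},b_k)$ with $i\in\{1,2\}$. At most one of $b_j$ and $b_k$ is a vertex of $T$, so such a cone is good by \ref{step1} or \ref{step2}. This proves the claim.

\subsubsection{The whole cone}
By \ref{step3}, $\cone(t_1,t_2,t_j,b)$ is good for $j\in\{3,4\}$ and every box point $b$. The definition of box points does not depend on coordinates, so by Remark~\ref{rem:symmetry} the same holds for $\cone(t_3,t_4,t_i,b)$ with $i\in\{1,2\}$. Inserting any box point into $C(T)$ now shows that $C(T)$ is good.

\medskip

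We have proved:

\begin{theorem}\label{thm:boxcone}
If $T$ is an empty tetrahedron of volume at least two, then $C(T)$ has a signed unimodular cover in which every generator is a vertex or a box point of $T$. \qed
\end{theorem}

\section{Covers of polytopes and cones}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(5). Suppose that some $T$ is bare in $P$. By \eqref{eq:box} it has a box point, which is a lattice point of degree two in $C(P)$. By Theorem~\ref{thm:bare}, this point is not a sum of two lattice points of $P$. So $P$ is not normal.

(5)$\Rightarrow$(4). Triangulate $P$ into lattice tetrahedra and apply Theorem~\ref{thm:descent} to each of them, with $K=P$. No tetrahedron is bare, so $[C(P)]$ is an integer combination of classes of cones over unimodular tetrahedra in $P$. Restrict this identity to degree one.

(4)$\Rightarrow$(3) is Remark~\ref{rem:cover}.

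(3)$\Rightarrow$(2). A lattice point of degree $n$ in $C(P)$ lies in $C(S)$ for some unimodular tetrahedron $S\subset P$. It is therefore a nonnegative integer combination of the four vertices of $S$, with coefficients adding up to $n$.

(2)$\Rightarrow$(1) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $H$ consist of the lattice points of $P$ and the box points of all tetrahedra that are bare in $P$. Points of degree one belong to the Hilbert basis of $C(P)$. A point of degree two can only decompose into two points of degree one. Hence, by Theorem~\ref{thm:bare}, all of $H$ is contained in the Hilbert basis.

Triangulating $P$ and applying Theorem~\ref{thm:descent}, we write $[C(P)]$ as an integer combination of classes $[C(T)]$ with $T\subset P$ unimodular or bare. Apply Theorem~\ref{thm:boxcone} to the bare ones. The result is a signed unimodular cover of $C(P)$ with all generators in $H$. The remaining assertions follow from Remark~\ref{rem:cover}.
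\end{proof}

The set $H$ in this proof generates all lattice points of $C(P)$, so it is the whole Hilbert basis. This locates the obstructions to normality exactly:

\begin{corollary}
Let $P$ be a lattice $3$-polytope. A lattice point of degree two in $C(P)$ fails to be a sum of two lattice points of $P$ if, and only if, it is a box point of a tetrahedron that is bare in $P$. \qed
\end{corollary}

We finish with two consequences for other cones. For a full-dimensional pointed rational cone $C\subset\R^n$, let $K(C)$ be the convex hull of its nonzero lattice points.

\begin{corollary}\label{coro:bottom}
Let $C\subset\R^4$ be a four-dimensional pointed rational cone such that every bounded facet of $K(C)$ is at lattice distance one from the origin. Then $C$ has a signed unimodular Hilbert cover.
\end{corollary}

\begin{proof}
The cones over the bounded facets $F$ of $K(C)$ subdivide $C$. For each $F$ there is an integer linear functional $\ell$ with $\ell\ge1$ on $K(C)$ and $F=K(C)\cap\{\ell=1\}$. Taking $\ell$ as the degree, Theorem~\ref{thm:cones} gives a signed unimodular Hilbert cover of $\cone(F)$, whose generators have degrees one and two.

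If one of these generators were a sum of two nonzero lattice points of $C$, both summands would have $\ell=1$ and would lie in $F$. This is impossible for an element of the Hilbert basis of $\cone(F)$. So all generators are in the Hilbert basis of $C$, and it remains to add the covers over all $F$.
\end{proof}

\begin{corollary}
Let $C\subset\R^3$ be a three-dimensional pointed rational cone. Then $K(C)$ is a union of unimodular tetrahedra. Consequently, for any field $k$, all powers of the monomial maximal ideal $\mathfrak m$ of $k[C\cap\Z^3]$ are integrally closed.
\end{corollary}

\begin{proof}
Let $T\subset K(C)$ be an empty tetrahedron of volume $q\ge2$, and let $(v,2)$ be a box point of it. Then $v\in2T\subset C$ and $(v,2)=(0,1)+(v,1)$. By Theorem~\ref{thm:bare}, applied to the convex set $C\subset\R^3$, the tetrahedron $T$ has a corner point $c\in C$. Label the vertices so that $c$ has barycentric coordinates $\frac1q(a,q-a,1,-1)$. Then $t_1+t_2-c$ has coordinates $\frac1q(q-a,a,-1,1)$, and is a corner point as well.

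If $c\ne0$ then $c\in K(C)$. If $c=0$ then $t_1+t_2-c=t_1+t_2\in K(C)$. So no tetrahedron is bare in $K(C)$. Every point of $K(C)$ lies in a lattice tetrahedron contained in $K(C)$, and the first statement follows from Theorem~\ref{thm:descent} and the density argument of Remark~\ref{rem:cover}.

The integral closure of $\mathfrak m^n$ is spanned by the monomials with exponent in $nK(C)$. By the first statement, each such exponent is a sum of $n$ nonzero lattice points of $C$, so the monomial lies in $\mathfrak m^n$.
\end{proof}

\end{document}
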